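\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,latexsym,theorem}
\theoremstyle{break}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{proof}\;\;}{\hfill$\Box$\par\vspace{8pt}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Volcanoes in the graphs of the periodic discrete Toda equation over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solutions of the $N$-periodic discrete Toda equation over $\mathbb{F}_q$ form a finite graph.
We determine the graph of non-zero states for every $N$ and $q$. It is the line graph of an explicit induced subgraph of a union of volcanoes, whose vertices are ideal classes on the possibly singular spectral curves.
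Every component with $\prod I_n\neq\prod V_n$ is a path or a polygon with $O_N(q^{N/2})$ vertices, whereas for large odd $q$ there are components containing branching trees of complete graphs, of height $\lfloor N/2\rfloor$.
For $N=2$ and odd $q$ we obtain the multiplicity of every component. This proves a conjecture of Kanki, Takahashi and Tokihiro, after one omitted term is restored, and sharpens it for non-zero states.
\end{abstract}

\section{Introduction}
The Toda lattice \cite{Toda} and its time discretization \cite{Hirota} are basic examples of integrable systems.
Over a finite field the periodic discrete equation does not define a map: a state can have one, two or many next steps, and its solutions are best described by a graph.
Kanki, Takahashi and Tokihiro \cite{KTT} showed that this graph becomes undirected when states are identified under cyclic permutation, and that it is built from complete graphs.
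For period $N=2$ they found which shapes of connected components can occur. The numbers and lengths of the paths and polygons were left undetermined, and bounds for the lengths were conjectured.
They posed the structure of the graph for general $N$ as an open problem.

The algebro-geometric theory of periodic difference operators, including operators with singular spectral curves, goes back to van Moerbeke and Mumford \cite{vMM}.
The discrete Toda flow has been linearized on the Jacobian of the spectral curve; see \cite{Iwao,ILP}.
The closest recent work is that of Yalkinoglu \cite{Y}, who expresses the flow by Gauss composition. He works in characteristic zero with a smooth curve and with $\prod I_n\ne\prod V_n$.
Under the last assumption the evolution does not branch. Among non-zero states, the large complete graphs of \cite{KTT} occur only where that assumption fails and the curve is singular.
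Over finite fields, the Hasse--Weil bound has been used to control the orbits of integrable maps of the plane \cite{RV}.

In this article we treat all spectral curves, in every characteristic.
We show that the graph of non-zero states is the line graph of a graph of ideal classes. The latter is obtained by deleting the classes on the theta divisor from a union of \emph{volcanoes}, graphs of the kind found by Kohel for isogenies of elliptic curves \cite{Kohel,Suth} (theorem \ref{structure}).
This solves the problem of \cite{KTT} for non-zero states.
We then bound the size of the components (theorem \ref{upper}). For paths and polygons, the order of the Jacobian would give the bound $O_N(q^{N-1})$, and character sums reduce it to $O_N(q^{N/2})$. This bound also covers states with zero entries, provided that $\prod I_n\neq\prod V_n$.
For $N\geq4$ the complete graphs need not be arranged in chains, as they are in the examples of \cite{KTT}: they can form trees with on the order of $q^{\lfloor N/2\rfloor}$ vertices (theorem \ref{lower}).
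Finally we give the exact decomposition for $N=2$ and odd $q$, and settle the conjecture (theorem \ref{two} and corollary \ref{conj}).
The states with $\prod I_n=\prod V_n=0$ are classified only for $N=2$.

\section{Time evolution and Jacobi data}
Let $k=\mathbb{F}_q$ have characteristic $p$, and let $N\ge2$. We study
\begin{equation}\label{toda}
I_n^t+V_n^t=I_n^{t+1}+V_{n-1}^{t+1},\qquad I_{n+1}^tV_n^t=I_n^{t+1}V_n^{t+1}\qquad(n\in\mathbb{Z}/N\mathbb{Z}).
\end{equation}
A \emph{state} is a vector $u=(I_1,V_1,\dots,I_N,V_N)\in k^{2N}$. It is called \emph{non-zero} if all of its entries are non-zero.
We write $u^t\to u^{t+1}$ when \eqref{toda} holds.
Let $T$ be the cyclic permutation $Tu=(V_1,I_2,V_2,\dots,V_N,I_1)$.

\begin{Definition}[\cite{KTT}]
The vertices of the graph $\Omega(q,N)$ are the $T$-orbits $[u]$ of states. Two distinct orbits are adjacent if they have representatives with $u\to v$.
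The subgraph formed by the non-zero states is denoted by $\Omega'(q,N)$.
\end{Definition}

By \emph{Jacobi data} we mean an $N$-periodic sequence $J=(a_n,b_n)_{n\in\mathbb{Z}}$ in $k^2$. Its class under the shift $n\mapsto n+1$ is written $[J]$.
To a state we attach the Jacobi data
\[
F(u)=(I_n+V_n,\ V_nI_{n+1})_{n\in\mathbb{Z}} .
\]
Note that $F(T^2u)$ is the shift of $F(u)$.
Let $H$ be the multigraph whose vertices are all the classes $[J]$ and whose edges are the orbits $[u]$, where $[u]$ joins $[F(u)]$ and $[F(Tu)]$. Loops are allowed.

\begin{Proposition}\label{line}
$\Omega(q,N)$ is the line graph of $H$: two distinct orbits are adjacent if and only if, as edges of $H$, they share an end.
\end{Proposition}
\begin{proof}
Equation \eqref{toda} says that $F(u^t)=F(T^{-1}u^{t+1})$. Hence two orbits are adjacent exactly when they have representatives with the same image under $F$. Since $T^2$ induces the shift, this means that they share an end.
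\end{proof}

With $J$ we associate the recurrence
\begin{equation}\label{rec}
\psi_{n+1}=(x+a_n)\psi_n-b_{n-1}\psi_{n-1}.
\end{equation}
Its monodromy matrix, which sends $(\psi_1,\psi_0)$ to $(\psi_{N+1},\psi_N)$, has determinant $\beta=\prod_{n=1}^N b_n$. Its trace $\Delta(x)$ is monic of degree $N$.
Both depend only on $[J]$, and we call them the \emph{invariants} of $J$.

Put $\iota=\prod_{n=1}^N I_n$ and $\nu=\prod_{n=1}^N V_n$.
If $u$ is non-zero and $J=F(u)$, then $\phi_{n+1}=V_n\phi_n$ defines a solution of \eqref{rec} at $x=0$. So $\nu$ is an eigenvalue of the monodromy matrix at $x=0$, and
\[
\beta=\iota\nu,\qquad \Delta(0)=\iota+\nu .
\]
These are polynomial identities, so they hold for all states.
As $T$ exchanges $\iota$ and $\nu$, the pair $\{\iota,\nu\}$ is constant on each connected component.
We say that the component has \emph{type I} if $\iota\ne\nu$, \emph{type II} if $\iota=\nu\ne0$, and \emph{type III} if $\iota=\nu=0$.
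The proportion of states of type III is at most $N^2/q^2$.

\section{Ideal classes of initial values}
Fix a monic polynomial $\Delta\in k[x]$ of degree $N$ and an element $\beta\in k^\times$. Put
\[
\cO=k[x,y]/(y^2-\Delta y+\beta).
\]
This is a domain, and $y$ is a unit in it. Its fraction field $\LL$ is a separable quadratic extension of $k(x)$.
There are two places $\infty_\pm$ over $x=\infty$, both of degree one. Writing $\deg_\pm$ for the order of the pole at $\infty_\pm$, we have $\deg_\pm x=1$ and $\deg_\pm y=\pm N$. Moreover $y/x^N$ takes the value $1$ at $\infty_+$.
Adding these two smooth points to $\operatorname{Spec}\cO$ gives an integral projective curve of arithmetic genus $N-1$, the spectral curve. It may be singular.

A \emph{lattice} is a non-zero finitely generated $\cO$-submodule $\Lambda\subset\LL$, not necessarily invertible. Its \emph{class} is its orbit under $\LL^\times$.
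For $0\ne\gamma\in\Lambda$ put $\ind_\Lambda\gamma=\dim_k\Lambda/\gamma\cO$.
The norm of $\gamma$ has degree $\deg_+\gamma+\deg_-\gamma$, and therefore
\begin{equation}\label{index}
\ind_\Lambda\gamma=\deg_+\gamma+\deg_-\gamma-\delta(\Lambda),
\end{equation}
where $\delta(\Lambda)=\dim_k \cO/(\cO\cap\Lambda)-\dim_k\Lambda/(\cO\cap\Lambda)$.

\begin{Definition}
A lattice $\Lambda$ is \emph{regular} if $\ind_\Lambda\gamma\ge N-1$ for every non-zero $\gamma\in\Lambda$.
\end{Definition}
Regularity depends only on the class. Geometrically, the non-regular classes form the image of the theta divisor.

Let $J$ have invariants $(\Delta,\beta)$. Then $y$ is a simple eigenvalue of its monodromy matrix. So \eqref{rec} has a non-trivial solution in $\LL$ with $\psi_{n+N}=y\psi_n$, unique up to a common factor.
Let $\Lambda_J$ be the $k$-span of the $\psi_n$. It is a lattice.
Since $y\notin k(x)$, any two consecutive $\psi_n$ form a basis of $\Lambda_J$ over $k[x]$.

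The next proposition is a form of the correspondence of \cite{vMM}. We include a proof because we need its exact image over an arbitrary finite field.

\begin{Proposition}\label{vertices}
The map $J\mapsto\Lambda_J$ induces a bijection from the classes $[J]$ with invariants $(\Delta,\beta)$ onto the regular classes.
The elements of $\Lambda_J$ of index $N-1$ are exactly the $c\psi_n$ with $c\in k^\times$ and $n\in\mathbb{Z}$.
\end{Proposition}
\begin{proof}
The ratios $\rho_n=\psi_{n+1}/\psi_n$ are $N$-periodic, their product over a period is $y$, and
\[
\rho_n=x+a_n-b_{n-1}/\rho_{n-1}.
\]
Some $\rho_n$ has $\deg_+\rho_n>0$. Going forwards, we find that $\rho_n/x$ takes the value $1$ at $\infty_+$ for all $n$.
Some $\rho_n$ has $\deg_-\rho_n<0$. Going backwards, we find that $\deg_-\rho_n=-1$ for all $n$.
In particular the $\psi_n$ form a $k$-basis of $\Lambda_J$.

We have $\psi_n\cO=k[x]\psi_n+k[x]\psi_{n+N}$. In the basis $\psi_n,\psi_{n+1}$, the coefficient of $\psi_{n+1}$ in $\psi_{n+N}$ has degree $N-1$. Thus $\psi_n$ has index $N-1$.
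By \eqref{index}, a sum $\sum_{n=i}^{j}c_n\psi_n$ with $c_ic_j\neq0$ has index $N-1+j-i$.
This proves that $\Lambda_J$ is regular, and also the last assertion.
Consequently the lattice determines the lines $k\psi_n$, and $\deg_+$ orders them. The value of $\rho_n/x$ at $\infty_+$ then fixes the $\psi_n$ up to a shift and a common constant. This proves injectivity.

Conversely, let $\Lambda$ be regular. Put $D=\delta(\Lambda)+N-2$ and
\[
\Lambda(i,j)=\{\gamma\in\Lambda\mid \deg_+\gamma\le i,\ \deg_-\gamma\le j\}.
\]
By \eqref{index}, $\Lambda(i,j)=0$ when $i+j\le D$.
By the Riemann--Roch theorem on the spectral curve, $\dim\Lambda(i,j)=i+j-D$ when $i$ and $j$ are large.
Raising $i$ or $j$ by one raises the dimension by at most one, so this formula holds whenever $i+j\ge D$.

Let $\psi_n$ span $\Lambda(n,D+1-n)$. Both degree bounds are attained, and we normalize so that $\psi_n/x^n$ takes the value $1$ at $\infty_+$.
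Counting dimensions, we see that the $\psi_n$ span $\Lambda$ and that $y\psi_n=\psi_{n+N}$. We also see that $x\psi_n$ is a combination of $\psi_{n-1},\psi_n,\psi_{n+1}$.
The leading terms at $\infty_\pm$ show that this relation has the form \eqref{rec} with $b_{n-1}\neq0$.
Its coefficients are $N$-periodic, and $y$ is an eigenvalue of its monodromy matrix. Hence the invariants are $(\Delta,\beta)$ and $\Lambda=\Lambda_J$.
\end{proof}

\begin{Definition}
A \emph{link} is a pair of lattices $(\Lambda,\Lambda')$ with $x\Lambda\subset\Lambda'\subset\Lambda$ and $\dim_k\Lambda/\Lambda'=1$. Its \emph{reverse} is the link $(\Lambda',x\Lambda)$.
The multigraph $\cG(\Delta,\beta)$ has all classes of lattices as its vertices. Its edges are the links, taken up to $\LL^\times$ and reversal.
\end{Definition}

\begin{Proposition}\label{edges}
Let $J$ have invariants $(\Delta,\beta)$. The states $u\in F^{-1}(J)$ correspond bijectively to the links $(\Lambda_J,\Lambda')$ with $\psi_n\notin\Lambda'$ for all $n$. These are exactly the links with $\Lambda'$ regular.
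The data $F(Tu)$ again have invariants $(\Delta,\beta)$, and $Tu$ corresponds to the reverse link.
\end{Proposition}
\begin{proof}
Linear forms $\lambda$ on $\Lambda_J/x\Lambda_J$ correspond to solutions $\phi_n=\lambda(\psi_n)$ of \eqref{rec} at $x=0$.
For $\lambda\ne0$, the kernel $\Lambda'\subset\Lambda_J$ is stable under $y$ exactly when $\phi_{n+N}=s\phi_n$ for some $s\in k^\times$.
For $0\ne\gamma\in\Lambda'$ we have $\ind_{\Lambda'}\gamma=\ind_{\Lambda_J}\gamma-1$. By proposition \ref{vertices}, $\Lambda'$ is therefore regular if and only if it contains no $\psi_n$, that is, if and only if no $\phi_n$ vanishes.
Such solutions, up to a scalar, correspond to the states in $F^{-1}(J)$ by
\[
V_n=\phi_{n+1}/\phi_n,\qquad I_n=b_{n-1}/V_{n-1}.
\]
The elements $\psi'_n=\psi_{n+1}-V_n\psi_n$ span $\Lambda'$. Equation \eqref{rec} becomes
\begin{equation}\label{back}
x\psi_{n+1}=\psi'_{n+1}-I_{n+1}\psi'_n ,
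\end{equation}
and hence
\[
\psi'_{n+1}=(x+V_n+I_{n+1})\psi'_n-I_nV_n\psi'_{n-1}.
\]
This is the recurrence of $F(Tu)$, and $\psi'_{n+N}=y\psi'_n$. So $F(Tu)$ has the same invariants, and its lattice is $\Lambda'$.
By \eqref{back}, the same construction applied to $Tu$ gives $x\Lambda_J$.
\end{proof}

\section{Graph structures}
We recall the orders of $\LL$.
Write the integral closure of $k[x]$ in $\LL$ as $k[x]+k[x]\omega$. The orders are the rings $\cO_f=k[x]+k[x]f\omega$ with $f$ monic, and $\cO=\cO_{f_0}$ for some $f_0$.
If $\LL$ has genus $\tilde g$, the curve of $\cO_f$ has arithmetic genus $g_f=\tilde g+\deg f$. In particular $g_{f_0}=N-1$.

A finitely generated $k[x]$-module $\Lambda\subset\LL$ of rank two has \emph{conductor} $f$ if $\{\gamma\mid\gamma\Lambda\subset\Lambda\}=\cO_f$.
It is then an invertible $\cO_f$-module, by the same proof as for quadratic number fields \cite[\S7]{Cox}. It is a lattice exactly when $f\mid f_0$.
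Thus the vertex set of $\cG(\Delta,\beta)$ is the disjoint union of the finite groups $\Pic(\cO_f)$ for $f\mid f_0$.
Since $\dim_k\cO_f/\cO=N-1-g_f$, a lattice of conductor $f$ is regular if and only if
\begin{equation}\label{reg}
\dim_k\Lambda/\gamma\cO_f\ge g_f\quad\text{for all non-zero }\gamma\in\Lambda .
\end{equation}
We define the \emph{level} of $\Lambda$ to be $\ord_xf$, and we put $d=\ord_xf_0$.
The following lemma is the function field form of Kohel's description of ascending and descending isogenies \cite{Kohel,Suth}.

\begin{Lemma}\label{neighbours}
Let $\Lambda$ have conductor $f$. Consider the $q+1$ modules $\Lambda'$ lying strictly between $x\Lambda$ and $\Lambda$.
\begin{enumerate}
\item If $x\mid f$, one of them has conductor $f/x$ and the others have conductor $xf$.
\item If $x\nmid f$, the modules $\fp\Lambda$ have conductor $f$, where $\fp$ runs over the primes of $\cO_f$ of degree one above $x$. The others have conductor $xf$.
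\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\theta=f\omega$, and let $f'$ be the conductor of $\Lambda'$.
From $x\theta\Lambda'\subset x\Lambda\subset\Lambda'$ we get $f'\mid xf$, and by symmetry $f\mid xf'$.
Also, $f'\mid f$ exactly when $\Lambda'/x\Lambda$ is an eigenline of $\theta$ on $\Lambda/x\Lambda$.
This action is not a scalar $c$, since $(\theta-c)/x\notin\cO_f$.

If $x\mid f$, then $\theta^2\in x\theta k[x]+x^2k[x]$. So $\theta$ is nilpotent on $\Lambda/x\Lambda$, and its only eigenline comes from $\Lambda'=\theta\Lambda+x\Lambda$. This module is stable under $\theta/x$.
If $x\nmid f$, the eigenlines are the images of $\theta-c$, where $c\in k$ is a root of the minimal polynomial of $\theta$ modulo $x$. They come from the modules $\fp\Lambda$ with $\fp=(x,\theta-c)$.
\end{proof}

\begin{Definition}
A \emph{volcano of depth $d$} is a multigraph consisting of a \emph{crater} with one rooted tree attached at each of its vertices, all leaves of these trees being at distance $d$ from the root.
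The crater is a single vertex, a single edge or a cycle. Loops and double edges count as cycles.
\end{Definition}

Let $H(\Delta,\beta)$ be the part of $H$ whose vertices have invariants $(\Delta,\beta)$. By proposition \ref{edges} it is a union of connected components.
By proposition \ref{line}, $\Omega'(q,N)$ is the disjoint union of the line graphs of the $H(\Delta,\beta)$ with $\beta\ne0$.

\begin{Theorem}\label{structure}
Let $q$ be any prime power and $N\ge 2$. Let $\Delta$ be monic of degree $N$, and let $\beta\ne0$.
\begin{enumerate}
\item $H(\Delta,\beta)$ is isomorphic to the subgraph of $\cG(\Delta,\beta)$ induced on the regular classes.
\item Every component of $\cG(\Delta,\beta)$ is a volcano of depth $d$. Its crater consists of its vertices of level $0$, which have a common conductor $f$.
If $x$ splits in $\LL$, so that $x\cO_f=\fp\bar\fp$, the crater is a cycle whose length is the order of $\fp$ in $\Pic(\cO_f)$.
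If $x$ ramifies, it is an edge or a loop. If $x$ is inert, it is a vertex.
\item We have $d\le N-1$, and $d=0$ if $\Delta(0)^2\neq4\beta$. For odd $q$,
\[
d=\left\lfloor\tfrac12\ord_x(\Delta^2-4\beta)\right\rfloor\le N/2 .
\]
\item If $\Lambda_J$ has level less than $d$, then $\#F^{-1}(J)=q+1-r(J)$, where $r(J)$ is the number of distinct lines spanned by the $\psi_n$ in $\Lambda_J/x\Lambda_J$. We have $2\le r(J)\le N$, and $r(J)\ge3$ if $N$ is odd.
\end{enumerate}
\end{Theorem}
\begin{proof}
1. Proposition \ref{vertices} identifies the vertices. It also shows that a regular lattice determines its basis $(\psi_n)$ up to a shift and a constant.
So proposition \ref{edges} gives a bijection between states modulo $T^2$ and links with regular ends modulo $\LL^\times$. It takes $T$ to reversal, and hence identifies the edges.

2. By lemma \ref{neighbours}, a vertex of level $i>0$ has exactly one edge to level $i-1$, and none to level $i$.
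A vertex of level $i<d$ has an edge to level $i+1$, because $q+1>2$.
So a component consists of a connected graph at level $0$ with trees of height $d$ attached.
The links within level $0$ are the pairs $(\Lambda,\fp\Lambda)$.
In the split case the reverse of $(\Lambda,\bar\fp\Lambda)$ is $(\bar\fp\Lambda,\fp\bar\fp\Lambda)$, so the edges form the cycles of multiplication by $\fp$ on $\Pic(\cO_f)$.
In the ramified case there is one prime $\fp$, and $\fp^2=x\cO_f$. In the inert case there is none of degree one.

3. We have $d\le\deg f_0=N-1-\tilde g$. Also, $\Delta^2-4\beta$ is $f_0^2$ times the discriminant of $\omega$, which is square-free when $q$ is odd.
If $q$ is odd and $d>0$, then
\[
\Delta^2-4\beta=(\Delta-\Delta(0))(\Delta+\Delta(0)),
\]
and the second factor is prime to $x$. Hence $2d\le N$.

4. By lemma \ref{neighbours}, all $q+1$ modules $\Lambda'$ are lattices. By proposition \ref{edges}, we must discard those that contain some $\psi_n$.
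In this situation $y$ acts as a scalar on $\Lambda_J/x\Lambda_J$, so the line spanned by $\psi_n$ is $N$-periodic in $n$. Consecutive lines are distinct, which gives the bounds on $r(J)$.
\end{proof}

\begin{Corollary}\label{unicyclic}
Every component of $\Omega'(q,N)$ is the line graph of a connected multigraph with at most one cycle.
It is thus a tree of complete graphs, or a single ring of complete graphs with such trees attached.
\end{Corollary}

For $N=3$ and odd $q$ we have $d\le1$ and $r(J)=3$. So the large complete graphs lie along the crater, and they have at most $q-2$ vertices.
This accounts for the chains $K_3\cup K_3$ for $q=5$ and $K_5\cup K_5$ for $q=7$ observed in \cite{KTT}.

\section{Size of the connected components}
Put $c_N=4(4N)^{N-2}$. In this section zero entries are allowed in the states of type I.

\begin{Theorem}\label{upper}
Let $q$ be any prime power and $N\ge2$.
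\begin{enumerate}
\item Every component of $\Omega(q,N)$ of type I is a path or a polygon with at most $c_Nq^{N/2}$ vertices.
\item A component of type II whose invariants have depth $d$ has at most $4c_Nq^{(N+d)/2}$ vertices. For odd $q$ this is at most $4c_Nq^{3N/4}$.
\end{enumerate}
\end{Theorem}

The main step is to show that a long progression of classes must meet the theta divisor.
We use Weil's theorem in the following form (see \cite[Chapter 9]{Rosen}). Let $\chi$ be a ray class character of $\LL$ of finite order with modulus $\mathfrak m$, non-trivial on divisors of degree zero. Then its $L$-function, with the Euler factors at $\mathfrak m$ removed, is a polynomial of degree at most $2\tilde g-2+\deg\mathfrak m$. Its inverse roots have absolute value at most $\sqrt q$.
The resulting sums over curves in generalized Jacobians are also used in \cite{FFKW}.

\begin{Lemma}\label{run}
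Let $\Lambda$ and $\fp$ be invertible $\cO_f$-modules, where $f\mid f_0$.
If $\Lambda,\fp\Lambda,\dots,\fp^{\ell-1}\Lambda$ are regular and lie in distinct classes, then $\ell\le c_Nq^{(g_f+1)/2}$.
\end{Lemma}
\begin{proof}
Write $g=g_f\le N-1$ and $G=\Pic(\cO_f)$.
The class number formula for an order and Weil's bound for the Jacobian give
\[
\ell\le\#G\le(\sqrt q+1)^{2\tilde g}(q+1)^{\deg f}\le(\sqrt q+1)^{2g}.
\]
This settles the case $g=0$. It also settles the case $q<16g^2$, because then
\[
(\sqrt q+1)^{2g}=(1+q^{-1/2})^2(\sqrt q+2+q^{-1/2})^{g-1}q^{(g+1)/2}\le3(4g+3)^{g-1}q^{(g+1)/2}.
\]
Assume now that $g\ge1$ and $q\ge16g^2$. Then $\#G\le(1+1/(4g))^{2g}q^g<2q^g$.

Let $\mathfrak m$ be the divisor of zeros of $f$ on $\LL$. It has degree $2\deg f$.
Let $U$ be the set of places of degree one outside $\mathfrak m$, including $\infty_\pm$. Then
\[
\#U\ge q+1-2\tilde g\sqrt q-2\deg f\ge q-2g\sqrt q\ge q/2 .
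\]
A finite place $P\in U$ defines an invertible ideal $\mathfrak a_P\subset\cO_f$ of codimension one. We put $\mathfrak a_{\infty_\pm}=\cO_f$.
A non-trivial character $\chi$ of $G$ gives a ray class character modulo $\mathfrak m$. That character is trivial on the place $\infty_+$ of degree one, so it is non-trivial on divisors of degree zero.
The sum $\widehat U(\chi)=\sum_{P\in U}\chi(\mathfrak a_P)$ is the linear coefficient of its $L$-function. Therefore
\[
|\widehat U(\chi)|\le(2g-2)\sqrt q .
\]

Let $h=\lceil\ell/2\rceil$. We claim that no product
\[
\Lambda\fp^{i+j}\mathfrak a_{P_1}\cdots\mathfrak a_{P_{g-1}}\qquad(0\le i,j<h,\ \ P_1,\dots,P_{g-1}\in U)
\]
is principal. Indeed, a generator $\gamma$ would lie in $\Lambda\fp^{i+j}$ and satisfy $\dim_k\Lambda\fp^{i+j}/\gamma\cO_f\le g-1$. Since $i+j\le\ell-1$, this contradicts \eqref{reg}.
With $\widehat B(\chi)=\sum_{0\le i<h}\chi(\fp)^i$, orthogonality of characters now gives
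\[
\sum_\chi\chi(\Lambda)\,\widehat B(\chi)^2\,\widehat U(\chi)^{g-1}=0,\qquad \sum_\chi|\widehat B(\chi)|^2=h\,\#G .
\]
Separating the trivial character, we obtain
\[
h^2(\#U)^{g-1}\le h\,\#G\,(2g\sqrt q)^{g-1}.
\]
Hence $\ell\le2h\le4(4g)^{g-1}q^{(g+1)/2}$.
\end{proof}

\noindent\textbf{proof of theorem \ref{upper}}\;\;
We first treat non-zero states.
The corresponding component of $H$ is a connected subgraph of a volcano, so it meets the crater in a connected set of $\ell\ge0$ vertices.
The conductor $f$ of the crater divides $f_0/x^d$, and thus $g_f\le N-1-d$.
Lemma \ref{run} gives $\ell\le c_Nq^{(N-d)/2}$ when $x$ splits. Otherwise $\ell\le2$.
For type I we have $\Delta(0)^2-4\beta=(\iota-\nu)^2\ne0$, so $d=0$ and the component is a subgraph of the crater.
For type II, each attached tree has at most $(q+1)(q^d-1)/(q-1)\le3q^d$ edges. So the component of $H$ has at most $4q^d\max(\ell,1)$ edges.
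This proves both assertions for non-zero states.

It remains to treat a component of type I with $\iota\nu=0$.
Each orbit in it has a representative $u$ with all $I_n\neq0$, unique up to $T^2$. Orient the edge $[u]$ from $[F(T^{-1}u)]$ to $[F(u)]$.
Let $J$ be a vertex, so that $b_m=0$ for some $m$. A state in $F^{-1}(J)$ with all $I_n\ne0$ has $V_m=0$. It is then determined by $I_n=a_n-V_n$ and $V_{n-1}=b_{n-1}/I_n$.
In the same way, at most one state in $F^{-1}(J)$ has all $V_n\ne0$.
So each vertex has at most one incoming and one outgoing edge. The component is therefore a path or a polygon, whose vertices are represented by a sequence
\[
u^0\to u^1\to\dots\to u^{\ell-1}\qquad\text{with all }I_n^t\ne0 .
\]

By \eqref{toda}, the positions where $V_n^t=0$ do not depend on $t$. They cut the state into blocks that evolve independently.
Consider one block $(I_1,V_1,\dots,I_e,0)$, renumbered, with $V_1,\dots,V_{e-1}\ne0$.
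Let $L_t$ be the $e\times e$ lower bidiagonal matrix with diagonal $1$ and subdiagonal $V_n^t$. Let $R_t$ be the upper bidiagonal matrix with diagonal $I_n^t$ and superdiagonal $1$.
Then $L_{t+1}R_{t+1}=R_tL_t$. For $X=L_0R_0$, induction gives the usual identities of the LR algorithm:
\[
X^t=(L_0\cdots L_{t-1})(R_{t-1}\cdots R_0),\qquad L_tR_t=(L_0\cdots L_{t-1})^{-1}X(L_0\cdots L_{t-1}),
\]
for $0\le t<\ell$. The first shows that
\[
(X^t)_{11}=I_1^0I_1^1\cdots I_1^{t-1}\ne0\qquad(0\le t<\ell).
\]
Let $n_X$ be the order of $X$ modulo scalars. If $t<\ell$ is a multiple of $n_X$, uniqueness of the LU decomposition gives $L_0\cdots L_{t-1}=1$. The block at time $t$ then equals the block at time $0$.

Suppose that $1\le h\le n_X$ and that $(X^t)_{11}\ne0$ for $0\le t\le2h-2$. We claim that $h\le q^{e/2}$; this is the classical exponential sum argument for zeros of a linear recurrence.
The matrix $X$ is tridiagonal with non-zero entries next to the diagonal. So the first basis vector $\mathbf e$ is cyclic for both $X$ and $X^{\top}$. Hence each of the sets
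\[
\mathcal A=\{c(X^{\top})^i\mathbf e\},\qquad \mathcal B=\{cX^i\mathbf e\}\qquad(c\in k^\times,\ 0\le i<h)
\]
has $(q-1)h$ elements.
For a non-trivial additive character $\eta$ of $k$, our assumption gives
\[
\sum_{v\in\mathcal A,\ w\in\mathcal B}\eta(v\cdot w)=-(q-1)h^2 .
\]
By the Cauchy--Schwarz inequality and orthogonality, this sum has absolute value at most $(q^e\,\#\mathcal A\,\#\mathcal B)^{1/2}=q^{e/2}(q-1)h$. The claim follows.

If some block has $n_X\ge\ell$, we take $h=\lceil\ell/2\rceil$ and obtain $\ell\le2q^{N/2}$.
Otherwise every block has $(X^t)_{11}\ne0$ for all $t$, and $h=n_X$ gives $n_X\le q^{e/2}$.
The states $u^0,\dots,u^{\ell-1}$ are distinct, so $\ell$ is at most the product of the $n_X$. This product is at most $q^{N/2}$.
\hfill$\Box$\par\vspace{8pt}

We now show that the trees of theorem \ref{structure} survive the deletion of the non-regular classes, at the greatest possible depth.

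\begin{Theorem}\label{lower}
Let $q$ be odd and sufficiently large in terms of $N$.
Then $H(x^N+2,1)$ contains a rooted tree of height $\lfloor N/2\rfloor$ in which every vertex at smaller distance from the root has at least $(q-1-N)/N$ children.
In particular, $\Omega'(q,N)$ has a component with at least
\[
\left(\frac{q-1-N}{N}\right)^{\lfloor N/2\rfloor}
\]
vertices.
\end{Theorem}
\begin{proof}
Here $\Delta^2-4\beta=x^N(x^N+4)$, so $d=\lfloor N/2\rfloor$.
We first find a regular lattice of conductor $f=1$.
The group $\Pic(\cO_1)$ is the group of $k$-points of the Jacobian of $\LL$ modulo $\infty_+-\infty_-$. The divisor of $y$ shows that this element has order dividing $N$. Hence
\[
\#\Pic(\cO_1)\ge(\sqrt q-1)^{2\tilde g}/N .
\]
By \eqref{reg}, the inverse of a non-regular class contains an ideal of codimension less than $\tilde g$.
There are at most $(2q)^j$ ideals of codimension $j$, since each monic polynomial of degree $j$ is the norm of at most $2^j$ ideals.
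As $\tilde g\le N-1$, a regular class exists for large $q$.

Now let $\Lambda$ be any regular lattice of level $i<d$.
By theorem \ref{structure}, at least $q+1-N$ links lead from $\Lambda$ to regular lattices. By lemma \ref{neighbours}, all but at most two of them lead to level $i+1$.
If two of these lattices lie in the same class, they differ by an element $\gamma$ with $\gamma\Lambda=\Lambda$, because each has only one link to level $i$.
Such a $\gamma$ permutes the lines $k\psi_n$, so it lies in $k^\times$ when $\deg_+\gamma=0$.
Therefore $k^\times y^{\mathbb Z}$ has index at most $N$ in the group of these $\gamma$, and it fixes every lattice.
So $\Lambda$ has at least $(q-1-N)/N$ regular children, and the theorem follows by induction on the level.
\end{proof}

\section{Examples}
\subsection{General odd $q$ and $N=2$}
We use the notation of \cite{KTT}: $K_m$ is the complete graph, $P_n$ is the polygon with $n$ vertices, $(K_2)^m$ is the path with $m$ edges, and $+$ is disjoint union.
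We also put $P_2=K_2$, $(K_2)^0=K_1$ and $(K_2)^{-1}=\emptyset$. For a divisor $n\ge2$ of $h$, define
\[
\Gamma(h,n)=(K_2)^{n-3}+\left(\frac hn-1\right)P_n .
\]
For $A\in k$ and $B\in k^\times$, consider the cubic
\[
E_{A,B}:\ w^2=y(y^2+Ay+B)
\]
and its point $\tau=(0,0)$ of order two.
Let $G_{A,B}$ be the group of non-singular $k$-points modulo $\tau$.
Let $G^*_{A,B}$ be the set of its non-zero elements whose lifts $Q$ satisfy $2Q\ne\tau$. Euler's function is denoted by $\varphi$.

\begin{Theorem}\label{two}
For every odd prime power $q$,
\begin{align*}
\Omega'(q,2)&=(q-1)K_{(q-1)/2}+\frac{(q-1)^3}{4}K_1+\sum_{A,B}\ \sum_{\xi\in G^*_{A,B}}\Gamma(\#G_{A,B},\ord\xi),\\
\Omega(q,2)&=\Omega'(q,2)+K_q+(q-1)K_{q-1}+\frac{q(q-1)}2K_1+(q-1)\Gamma(q,p)\\
&\qquad+\frac{q-1}{2}\sum_{h=q\pm1}\ \sum_{n\mid h,\ n\ge2}\varphi(n)\,\Gamma(h,n).
\end{align*}
\end{Theorem}
\begin{proof}
Put $S=I_1+V_1+I_2+V_2$, which is conserved. Then $\Delta=x^2+Sx+\iota+\nu$ and $\beta=\iota\nu$. We consider four cases.

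\emph{Non-zero states of type I.}
Fix $S$ and $\{\iota,\nu\}$. Here $d=0$ and $x$ splits, with $\fp=(x,y-\iota)$.
The substitution $w=xy+Sy/2$ identifies $\operatorname{Spec}\cO$ with $E_{A,B}$ minus the origin and $\tau$, where
\[
A=S^2/4-\iota-\nu,\qquad B=\iota\nu .
\]
Thus $\Pic(\cO)=G_{A,B}$, and $\fp$ is the class $\xi$ of $Q=(\iota,S\iota/2)$.
For $N=2$ a lattice is regular exactly when it is not principal.
So by theorem \ref{structure}, the invertible classes form the graph with edges $\{\zeta,\zeta+\xi\}$ on $G_{A,B}$, with the vertex $0$ deleted. Its line graph is $\Gamma(\#G_{A,B},\ord\xi)$.

The triple $(S,\iota,\nu)$ is recovered from $(A,B,Q)$, where $Q$ can be any affine point with $y\ne0$.
The line $w=Sy/2$ meets the cubic in $\tau$, $Q$ and $(\nu,S\nu/2)$.
Hence $\iota\neq\nu$ means that $Q$ is non-singular with $2Q\ne\tau$, and exchanging $\iota$ and $\nu$ replaces $Q$ by $\tau-Q$.
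Each $\xi$ has two lifts, and the two members of a pair $\{Q,\tau-Q\}$ have the same order in $G_{A,B}$. The total contribution is therefore the double sum in the theorem.

Non-invertible lattices exist only when the cubic is singular, that is, when $A^2=4B$.
In that case $\tilde g=0$, so they form a single class. It is regular and carries a loop, which gives an isolated vertex of $\Omega'$.
There are $q-1$ such cubics. Their groups of non-singular points are cyclic, of order $q-1$ for half of them and $q+1$ for the other half. Exactly one of these two orders is divisible by $4$.
So these cubics carry $(q-1)(q-2)-(q-1)$ admissible points $Q$ in all, and we obtain $(q-1)(q-3)/2$ isolated vertices.

\emph{Type II.}
Here $I_2=V_1V_2/I_1$ and $S=(I_1+V_1)(I_1+V_2)/I_1$.
If $S\ne0$, then $\Delta^2-4\beta$ has a simple zero at $x=0$. So $d=0$ and $x$ ramifies, and the orbit is an isolated vertex.
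There are $(q-1)(q-2)^2$ such states. The $q-1$ constant ones are fixed by $T$, and the others lie in orbits of size four.
This gives $(q-1)(q^2-4q+7)/4$ isolated vertices. Together with those found above, there are $(q-1)^3/4$.

If $S=0$, the orbit contains a state $(t,-t,\iota/t,-\iota/t)$. For fixed $\iota$, all these states have the same image under $F$.
The parameters $t$ and $\iota/t$ give the same orbit, and so do $t$ and $-t$ when $t^2=\iota$. There are no other coincidences.
Each $\iota\in k^\times$ thus gives one $K_{(q-1)/2}$.

\emph{Type I with a zero entry.}
The $q(q-1)/2$ orbits of the states $(I_1,0,I_2,0)$ are isolated.
Every other orbit has a unique representative $(I_1,V_1,I_2,0)$ with $I_1V_1I_2\ne0$.
For fixed $S$ and $\iota$, this state is determined by $z=I_1$. The parameter $z$ can be any point of $\mathbb P^1(k)\setminus\{0,\infty\}$ that is not fixed by the M\"obius map
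\[
\mu(z)=S-\iota/z .
\]
By \eqref{toda}, the next state of the same form has parameter $I_1+V_1=\mu(z)$, and it exists exactly when $\mu(z)\ne0$.
The group generated by $\mu$, of order $n$ say, acts freely on the $h$ non-fixed points. Since $\mu(0)=\infty$, we obtain $\Gamma(h,n)$.

For the $q-1$ pairs with $S^2=4\iota$ we have $(h,n)=(q,p)$.
Otherwise $h=q\mp1$, according as $z^2-Sz+\iota$ splits or not. Then $n$ is the order of the ratio $\varrho$ of its roots, and $S^2/\iota=2+\varrho+\varrho^{-1}$.
For each $n\ge3$ dividing $h$, there are $\varphi(n)/2$ values of this quantity, and each arises from $q-1$ pairs $(S,\iota)$.
For $n=2$ we have $S=0$, and there are $(q-1)/2$ pairs for each $h$.

\emph{Type III} (cf.\ \cite{KTT}).
Each orbit contains a state $(t,S-t,0,0)$, whose image under $F$ depends only on $S$.
For $S=0$ these states give $q$ orbits. For $S\neq0$ they give $q-1$ orbits, since $t=0$ and $t=S$ give the same one.
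We obtain $K_q+(q-1)K_{q-1}$.
\end{proof}

\begin{Corollary}\label{conj}
Let $q\ge5$ be odd, and set aside the complete graphs $K_q$, $K_{q-1}$ and $K_{(q-1)/2}$ displayed in theorem \ref{two}.
\begin{enumerate}
\item The remaining components of $\Omega(q,2)$ are polygons $P_n$ with $n\le(q+1)/2$ and paths $(K_2)^m$ with $m\le q-2$. Both bounds are attained.
\item In $\Omega'(q,2)$ we have the stronger bounds
\[
n\le\left\lfloor\frac{(\sqrt q+1)^2}{4}\right\rfloor,\qquad m\le\left\lfloor\frac{(\sqrt q+1)^2}{2}\right\rfloor-3 .
\]
Both are attained for every prime $q\ge7$.
\end{enumerate}
\end{Corollary}
\begin{proof}
The polygons in $\Gamma(h,n)$ have $n\le h/2$ vertices, and the path has $n-3\le h-3$ edges.
Hasse's bound gives $\#G_{A,B}\le(\sqrt q+1)^2/2\le q+1$, and this also holds for the singular cubics. All the upper bounds follow.
The terms $\Gamma(q+1,(q+1)/2)$ and $\Gamma(q+1,q+1)$ attain the first two.

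For a prime $q\ge5$, every integer between $(\sqrt q-1)^2$ and $(\sqrt q+1)^2$ is the order of a cyclic group $E(\mathbb F_q)$ for some elliptic curve $E$ \cite{Ruck}.
If this order is even, $E$ has a model $E_{A,B}$.
For the path, take the largest such order divisible by $2$, and let $\xi$ generate $G_{A,B}$.
For the polygon, take the largest such order divisible by $4$, and let $\xi$ be twice a generator.
For $q\ge7$ these elements have order at least $3$, so they lie in $G^*_{A,B}$.
\end{proof}

For prime $q=p$, the first assertion is the conjecture of \cite{KTT}. One correction is needed in its statement.
The components $K_{(p-1)/2}$ consist of non-zero states, so they belong to $\Omega'(p,2)$. They are absent from the formulas for $\Omega'(p,2)$ in the theorem and the conjecture of \cite{KTT}, and for $p\ge11$ they cannot be absorbed in the other terms.

\begin{Example}
For $q=7$, theorem \ref{two} shows that the states with a zero entry form the graph
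\[
K_7+6K_6+6P_4+6P_3+12(K_2)^5+6(K_2)^4+6(K_2)^3+21K_2+27K_1 .
\]
This is the difference between the decompositions of $\Omega(7,2)$ and $\Omega'(7,2)$ listed in \cite{KTT}.
The largest polygon and path listed there for $\Omega'(7,2)$ are $P_3$ and $(K_2)^3$, in agreement with corollary \ref{conj}.
\end{Example}

\subsection{Larger $N$}
\begin{Example}
Let $q\ge5$ be odd and $N\ge4$.
By the proof of theorem \ref{two}, there are blocks $(I_1,V_1,I_2,0)$ whose evolutions have the exact periods $(q-1)/2$ and $(q+1)/2$.
Concatenate one block of each kind with $N-4$ copies of $(1,0)$.
The two periods are coprime. The two blocks have different invariants, so no cyclic permutation exchanges them.
The resulting component is a polygon with $(q^2-1)/4$ vertices.
Together with corollary \ref{conj}, this shows that the exponent $N/2$ in theorem \ref{upper} is optimal for $N=2$ and $N=4$.
\end{Example}

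\begin{Example}\label{typeIII}
Let $N=3$ and $q\ge5$, and fix distinct $c,c'\in k^\times$. For $t\ne0,c'$ consider the states of type III
\[
u_t=(c,0,t,c'-t,0,0),\qquad v_t=(0,t,c'-t,0,c,0).
\]
The data $F(u_t)$ and $F(Tv_t)$ have $b=0$, with $a=(c,c',0)$ and $a=(c',c,0)$ respectively.
The data $F(Tu_t)=F(v_t)$ have $a=(t,c'-t,c)$ and $b=(t(c'-t),0,0)$.
So two vertices of $H$ are joined by $q-2$ internally disjoint paths.
Corollary \ref{unicyclic} therefore does not extend to type III.
\end{Example}

\section{Conclusion}
We have described the graph of the periodic discrete Toda equation on non-zero states, for every period and every finite field, in terms of the ideal classes of the spectral curve.
The crater of a volcano carries the usual linear flow on a Jacobian. The trees attached to it come from the singularity of the curve at $x=0$, and they produce the multiple evolutions.
The theta divisor cuts the volcanoes into the connected components, and character sums limit their size.
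For $N=2$ and odd $q$ this gives the full decomposition, with the conjectured bounds.

Two problems remain open.
One is the classification of the components of type III for $N\ge3$, which by example \ref{typeIII} needs a different model.
The other is the true order of the largest component of $\Omega'(q,N)$. For fixed $N$ and large odd $q$, theorems \ref{upper} and \ref{lower} place it between constant multiples of $q^{\lfloor N/2\rfloor}$ and $q^{3N/4}$.

\end{document}
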